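\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\noi{\noindent}
\def\h{\mathcal{H}}
\def\k{\mathfrak{K}}
\def\I{\mathfrak{I}}
\def\B{\mathcal{B}(\h)}
\def\BI{\mathcal{B}(\I)}
\def\BK{\mathcal{B}(\k)}
\def\U{\mathcal{U}}
\def\UI{\mathcal{U}_{\I}}
\def\UK{\mathcal{U}_{\k}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{A short proof of the submanifold theorem\\
for unitary orbits of pinching operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noi Let $P$ be a pinching operator on a symmetrically-normed ideal $\I$, and let
$\UI(P)$ be its orbit under the unitaries in $1+\I$, acting through left
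multiplication. Chiumiento and Di Iorio y Lucero determined when $\UI(P)$ is a
submanifold of $\BI$, when its tangent spaces are closed, and when its quotient and
norm topologies agree. We give a short, self-contained proof of their theorem. It
rests on a linear formula that recovers the off-diagonal part of $x$ from the
commutator $[L_x,P]$, and on a parametrization of the orbit by the unitaries
$z+\sqrt{1+z^2}$ with $z$ skew-hermitian and off-diagonal. The same chart also serves
for the ideal of compact operators.
\end{abstract}

\section{Introduction}

Let $\h$ be a separable complex Hilbert space of infinite dimension. Write $\B$, $\U$
and $\k$ for its bounded, unitary and compact operators. Fix a symmetric norming
function $\Phi$, with associated ideal $\I=\mathfrak{S}_{\Phi}$. The set
$\UI=\U\cap(1+\I)$, with the metric $\|u-u'\|_{\I}$, is a real Banach-Lie group. Its Lie
algebra is the skew-hermitian part $\I_{sh}$ of $\I$.

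Take nonzero, pairwise orthogonal projections $\{p_i\}_1^w$, where $1\le w\le\infty$,
and put $p_0=1-\sum_{i=1}^w p_i$, which may be zero. The \textit{pinching operator}
\[ P(y)=\sum_{i=1}^w p_iyp_i,\qquad y\in\I, \]
belongs to the algebra $\BI$ of bounded operators on $\I$. So does the multiplication
$L_x(y)=xy$, for each $x\in\B$. We are concerned with the orbit
\[ \UI(P)=\{\,L_uPL_{u^*}\,:\,u\in\UI\,\}\subseteq\BI . \]
For $\I\neq\k$, the main theorem of Chiumiento and Di Iorio y Lucero
\cite[Theorem 3.9]{CD} says that this orbit is a submanifold of $\BI$ precisely when
\begin{equation}\label{F}\tag{F}
w<\infty \text{ and exactly one of } p_0,\ldots,p_w \text{ has infinite rank.}
\end{equation}
It also says that \eqref{F} is equivalent to the closedness of the tangent spaces, and
to the agreement of the quotient and norm topologies. Our purpose is to give a simpler
proof of all these equivalences.

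The proof in \cite{CD}, the only earlier one known to us, starts from the theory of
Banach homogeneous spaces and treats the three properties separately. Closedness is
proved with Cauchy sequences of matrix blocks. For the topologies, the orbit is mapped
to the orbit of each $p_i$, and previously known cross sections for those orbits are
glued together. Complements are then built in two cases, according to the rank of $p_0$.
None of these steps is needed here. One linear identity (Lemma \ref{recover}) gives both
the basic estimate and the projection onto the tangent space. One parametrization
(Lemma \ref{param}) gives both the topology and the chart. When \eqref{F} fails, a single
operator disproves all three properties.

Several ideas come from earlier work. Testing commutators on rank one operators and on
finite rank projections, the type of operator used as a counterexample, and the appeal
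to the non-complementation of $c_0$ are taken from \cite{CD}. Normalizing a unitary so
that its block diagonal is positive goes back at least to Davis \cite{Da}; see
\cite{CPR} for the related geometry of systems of projections. Andruchow and Larotonda
\cite[Section 4]{AL} used this normalization to construct cross sections for orbits of
self-adjoint operators, and it appears in \cite[Proposition 3.14]{CD} for $\I=\k$. What we
add to it is that the normalized unitary is an explicit function of an off-diagonal
operator, which makes it usable for every ideal. Passing from an open orbit map to a
chart by the inverse function theorem is standard (cf.\ \cite[Appendix]{Ra}). Closedness
of the orbit is related to the submanifold property in \cite{BL}, for normal operators.

Section 2 fixes the notation. Section 3 contains the proof of the main theorem
(Theorem \ref{main}). It ends with the companion result \cite[Theorem 3.16]{CD} for $\I=\k$
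(Theorem \ref{compact}), on which the main theorem does not depend.

\section{Preliminaries}

\noi\textbf{Symmetrically-normed ideals.}
We use the following basic facts from \cite[Chapter III]{GK}. The ideal $\I$ consists of
the compact operators $x$ whose singular values satisfy
\[ \|x\|_{\I}:=\sup_n\Phi(s_1(x),\ldots,s_n(x),0,\ldots)<\infty, \]
and $\Phi$ is nondecreasing in the modulus of each entry. One has
$\|axb\|_{\I}\le\|a\|\,\|x\|_{\I}\|b\|$ for $a,b\in\B$, and
$\|x\|\le\|x\|_{\I}=\|x^*\|_{\I}$. The rank one operator
$\xi\otimes\eta=\langle\,\cdot\,,\eta\rangle\xi$ has norm $\|\xi\|\,\|\eta\|$ in $\I$.
A norm without subscript is the operator norm, in $\B$ or in $\BI$.

\medskip

\noi\textbf{Pinching operators.}
The operator $P$ is a contraction on $\I$ \cite[p.~82]{GK}. Let $\D$ be the von Neumann
algebra of operators commuting with every $p_i$. For $x\in\B$ put
\[ D(x)=\sum_{i=0}^w p_ixp_i,\qquad x^{\circ}=x-D(x),\qquad \sh(x)=\tfrac12(x-x^*), \]
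the sum converging strongly. Then $D$ is a contractive projection of $\B$ onto $\D$. It
commutes with the adjoint, and $(xg)^{\circ}=x^{\circ}g$ for $g\in\D$. It is also bounded
on $\I$, where $D(x)=P(x)+p_0xp_0$. Set
\[ \N=\{\,z\in\B\,:\,z^*=-z,\ D(z)=0\,\},\qquad \M=\N\cap\I . \]
The real Banach space $\N$ always carries the operator norm. For $u\in\U$ and $x\in\B$,
write
\[ \pi(u)=L_uPL_{u^*},\qquad \delta(x)=L_xP-PL_x . \]
Then $\|\delta(x)\|\le2\|x\|$ and $\|\pi(u)-P\|=\|\delta(u)\|$.

\medskip

\noi\textbf{Submanifolds.}
We regard $\BI$ as a real Banach space. A subset $Y$ is a \textit{quasi submanifold} if
each of its points lies in a chart $(\W,\phi)$ of $\BI$ such that
$\phi(\W\cap Y)=\phi(\W)\cap F$ for some closed subspace $F$. In particular, $\W\cap Y$ is
closed in $\W$. If $F$ can always be chosen complemented, $Y$ is a \textit{submanifold}.

The \textit{quotient topology} of $\UI(P)$ is the one induced by the surjection
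$\pi:\UI\to\UI(P)$. As in \cite{CD}, the \textit{tangent space} at $Q\in\UI(P)$ is
$\{L_zQ-QL_z:z\in\I_{sh}\}$. We denote the one at $P$ by $T=\delta(\I_{sh})$. For
$u\in\UI$, the linear isometry $X\mapsto L_uXL_{u^*}$ preserves the orbit and both of its
topologies, and carries $T$ onto the tangent space at $\pi(u)$. It is therefore enough
to argue at the point $P$.

\section{Differential structure of $\UI(P)$}

We begin by recovering $x^{\circ}$ from $\delta(x)$.

\begin{lemma}\label{recover}
The kernel of $\delta$ is $\D$. If $w<\infty$, there is a linear map
$\Lambda:\BI\to\B$ of norm at most $w$ such that $\Lambda(\delta(x))=x^{\circ}$ for all
$x\in\B$.
\end{lemma}

\begin{proof}
For $i\ge1$ choose a unit vector $\zeta_i$ in the range of $p_i$, and define a linear
contraction $A_i:\BI\to\B$ by $A_i(X)\eta=X(\eta\otimes\zeta_i)\zeta_i$. Since
$\delta(x)(y)=\sum_{j\ge1}[x,p_j]\,y\,p_j$, we have $A_i(\delta(x))=[x,p_i]$. These two
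formulas show that $\ker\delta=\D$. If $w<\infty$, put
$\Lambda(X)=\sum_{i=1}^wA_i(X)(p_i-p_0)$. Then
\[ \Lambda(\delta(x))=\sum_{i=1}^w(1-p_i)xp_i+\sum_{i=1}^wp_ixp_0
   =\sum_{i=0}^w(1-p_i)xp_i=x^{\circ}. \qedhere \]
\end{proof}

\noi It follows that $T=\delta(\M)$, and that for $u,u'\in\U$,
\begin{equation}\label{fibre}
\pi(u')=\pi(u)\iff u'=ug\ \text{ for some unitary } g\in\D .
\end{equation}

Next we parametrize the orbit. For $z\in\N$ with $\|z\|<1$, the operator
$1+z^2=1-z^*z$ is positive, and we set
\[ v(z)=z+\sqrt{1+z^2},\qquad \psi(z)=\pi(v(z)). \]
Here $v(z)$ is unitary and $\sh(v(z))=z$. The binomial series shows that $v$ is real
analytic, with $v(z)=1+z+O(\|z\|^2)$. Hence $\psi$ is a real analytic map from the open
unit ball of $\N$ to $\BI$, with $\psi(0)=P$ and $d\psi_0=\delta|_{\N}$. From
$v(z)-1=z+z^2(1+\sqrt{1+z^2})^{-1}$ we also get
\begin{equation}\label{vI}
v(z)\in\UI\quad\text{and}\quad\|v(z)-1\|_{\I}\le2\|z\|_{\I}\qquad\text{if } z\in\M .
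\end{equation}

\begin{lemma}\label{param}
Let $u\in\UI$.
\begin{enumerate}
\item[a)] If $\|u^{\circ}\|\le1/2$, then $\pi(u)=\psi(z)$ for some $z$.
\item[b)] Whenever $\pi(u)=\psi(z)$, we have $z\in\M$ and
$\|z\|_{\I}\le\|u^{\circ}\|_{\I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The operator $D(u)=u-u^{\circ}$ is invertible, with inverse of norm at most $2$. Its
polar decomposition in $\D$ is thus $D(u)=hg$, with $h\ge1/2$ and $g$ unitary. Split the
unitary $ug^*=h+u^{\circ}g^*$ as $c+z$, with $c$ hermitian and $z$ skew-hermitian. Then
$z=\sh(u^{\circ}g^*)\in\N$, $\|z\|\le1/2$, and $c\ge h-1/2\ge0$. Unitarity gives
$c^2-z^2=1$. So $ug^*=v(z)$, and $\pi(u)=\psi(z)$ by \eqref{fibre}.

b) By \eqref{fibre}, $v(z)=ug$ for a unitary $g\in\D$. Hence
$z=\sh(v(z)^{\circ})=\sh(u^{\circ}g)$, and $u^{\circ}=(u-1)^{\circ}$ lies in $\I$.
\end{proof}

\begin{proposition}\label{chart}
Suppose that $\delta|_{\N}$ has a bounded real linear left inverse $\rho:\BI\to\N$, and
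that for some $C>0$,
\[ \|u^{\circ}\|_{\I}\le C\,\|\pi(u)-P\|\qquad\text{for all } u\in\UI . \]
Then the quotient and norm topologies of $\UI(P)$ agree, and there is a real analytic
chart $(\W,\phi)$ of $\BI$ at $P$ with $\phi(\W\cap\UI(P))=\phi(\W)\cap T$.
\end{proposition}

\begin{proof}
By Lemma \ref{param}, every $Q\in\UI(P)$ with $\|Q-P\|\le1/(2C)$ has the form
\begin{equation}\label{near}
Q=\psi(z),\qquad z\in\M,\qquad\|z\|_{\I}\le C\,\|Q-P\| .
\end{equation}
In view of \eqref{vI}, $\pi$ maps neighborhoods of $1$ in $\UI$ onto norm neighborhoods of
$P$ in the orbit. By translation, $\pi:\UI\to\UI(P)$ is open for the norm topology. As it
is also continuous, that topology is the quotient topology.

For $X\in\BI$ with $\|\rho(X)\|<1$, put
\[ \Psi(X)=\psi(\rho(X))+X-\delta(\rho(X)). \]
Then $\Psi(0)=P$ and $d\Psi_0$ is the identity. By the inverse function theorem, $\Psi$ is
an analytic diffeomorphism from an open ball $\V$ about $0$ onto a neighborhood of $P$.
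Since $\Psi(\delta(z))=\psi(z)$, it maps $\V\cap T$ into the orbit. Conversely, if
$Q\in\UI(P)$ is close enough to $P$, the operator $z$ in \eqref{near} satisfies
$\delta(z)\in\V\cap T$ and $\Psi(\delta(z))=Q$. So $\phi=\Psi^{-1}$, restricted to a small
ball $\W$ about $P$, is the required chart.
\end{proof}

\subsection{When is the orbit a submanifold? Ideals other than $\k$}

Suppose that \eqref{F} fails. Then $w=\infty$, or two of the $p_i$ have infinite rank. In
either case there is an orthonormal sequence $\xi_1,\eta_1,\xi_2,\eta_2,\ldots$ such
that, for each $n$, the vectors $\xi_n$ and $\eta_n$ lie in the ranges of two different
$p_i$. Every bounded real sequence $a$ then defines an operator
\begin{equation}\label{za}
z_a=\sum_{n\ge1}a_n(\xi_n\otimes\eta_n-\eta_n\otimes\xi_n)\in\N,\qquad
\|z_a\|=\|a\|_{\infty}.
\end{equation}
We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.9]{CD}}]\label{main}
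For $\I=\mathfrak{S}_{\Phi}\neq\k$ and any family $\{p_i\}_1^w$, $1\le w\le\infty$, these
four statements are equivalent:
\begin{enumerate}
\item[i)] The quotient topology of $\UI(P)$ is the norm topology induced by $\BI$.
\item[ii)] Every tangent space of $\UI(P)$ is closed in $\BI$.
\item[iii)] $w<\infty$ and exactly one of $p_0,\ldots,p_w$ has infinite rank.
\item[iv)] $\UI(P)$ is a submanifold of $\BI$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume iii). Let $p_m$ be the projection of infinite rank, so that $f=1-p_m$ has finite
rank. If $D(x)=0$, then $x=fx+p_mxf$. Hence $x\in\I$ and
$\|x\|_{\I}\le2\|f\|_{\I}\|x\|$. In particular $\M=\N$, and Lemma \ref{recover} gives
\[ \|u^{\circ}\|_{\I}\le2w\|f\|_{\I}\,\|\delta(u)\|=2w\|f\|_{\I}\,\|\pi(u)-P\|,
   \qquad u\in\UI . \]
By the same lemma, $\rho(X)=\sh(\Lambda(X)^{\circ})$ is a bounded left inverse of
$\delta|_{\N}$. So $\delta\rho$ is a bounded projection onto $\delta(\N)=T$. This proves
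ii), and Proposition \ref{chart} yields i) and iv).

Now assume that iii) fails. Let $a$ be the sequence of singular values of a compact
operator of norm less than $1$ that is not in $\I$. Put $z=z_a$, and let $z_n\in\M$ be
the partial sums in \eqref{za}. The nonzero singular values of $z$ are the $a_n$, each
taken twice. Therefore
\[ \|z_n-z\|\to0,\qquad\|z_n\|_{\I}\to\infty,\qquad z\notin\I . \]

\textit{Failure of} i). Put $y_n=z_n/\|z_n\|_{\I}$. Then $\|y_n\|\to0$, so
$\psi(y_n)\to P$ in norm. The set $\{u\in\UI:\|u^{\circ}\|_{\I}<1\}$ is open, and by
\eqref{fibre} it is a union of fibres of $\pi$. Its image is thus a neighborhood of $P$ in
the quotient topology. By Lemma \ref{param}\,b), this image contains no $\psi(y_n)$.

\textit{Failure of} ii). The operator $\delta(z)=\lim\delta(z_n)$ lies in the closure of
$T$. It is not in $T=\delta(\M)$, because $\delta$ is injective on $\N$ and $z\notin\M$.

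\textit{Failure of} iv). For $0<t\le1$, the operator $\psi(tz)=\lim\psi(tz_n)$ lies in the
closure of the orbit. By Lemma \ref{param}\,b), it is not in the orbit. Since
$\psi(tz)\to P$ as $t\to0$, there is no neighborhood $\W$ of $P$ in which $\W\cap\UI(P)$ is
closed. So the orbit is not even a quasi submanifold.
\end{proof}

\begin{remark}
Under iii), the differential $\delta:\I_{sh}\to T$ of $\pi$ at $1$ is onto, and its kernel
$D(\I_{sh})$ is complemented by $\M$. Thus $\pi$ is an analytic submersion of $\UI$ onto
the submanifold $\UI(P)$. The manifold structure found above is therefore that of the
homogeneous space $\UI/(\UI\cap\D)$.
\end{remark}

\subsection{When is the orbit a submanifold? The ideal $\k$}

Let $\I=\k$. All complete norms on $\k$ that dominate the operator norm are equivalent to
it, so we use the operator norm. We need one further result, due to Phillips
\cite{Ph} (see also \cite{Wh}): there is no bounded projection of $\ell^{\infty}$ onto
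$c_0$, over the real or the complex scalars.

\begin{theorem}[{\cite[Theorem 3.16]{CD}}]\label{compact}
For every family $\{p_i\}_1^w$, the orbit $\UK(P)$ is a quasi submanifold of $\BK$, its
tangent spaces are closed, and its two topologies agree. It is a submanifold exactly
when \eqref{F} holds.
\end{theorem}

\begin{proof}
Choose finite rank projections $e_n\in\D$ increasing to $1-p_0$, and let $X\in\BK$. Each
functional $y\mapsto\langle X(y)\xi,\eta\rangle$ on $\k$ is given by a trace class
operator. Hence $X(e_n)$ has a weak operator limit $S(X)$, and $S:\BK\to\B$ is a linear
contraction. From $\delta(x)(e_n)=x^{\circ}e_n$ we get $S(\delta(x))=x^{\circ}(1-p_0)$.
Since $p_0x^{\circ}p_0=0$, it follows that
\[ x^{\circ}=S(\delta(x))+S(\delta(x^*))^*p_0,\qquad x\in\B . \]
So $\rho(X)=\sh\big((S(X)-S(X)^*p_0)^{\circ}\big)$ is a bounded left inverse of
$\delta|_{\N}$. For unitary $u$ we have $\delta(u^*)=-L_{u^*}\delta(u)L_{u^*}$, and the same
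formula gives $\|u^{\circ}\|\le2\|\pi(u)-P\|$. Thus Proposition \ref{chart} applies.
Moreover $T=\delta(\M)$ is closed, because $\M$ is closed in $\N$ and $\delta|_{\N}$ is
bounded below. This proves the first sentence of the theorem.

The chart shows that $T$ is the set of velocities at $P$ of the smooth curves of $\BK$
that lie in the orbit. Hence the orbit is a submanifold if and only if $T$ is
complemented. If \eqref{F} holds, then $\M=\N$ as before, and $\delta\rho$ projects onto
$T$. If \eqref{F} fails and $E$ were a bounded projection onto $T$, consider the map
\[ a\longmapsto\big(\operatorname{Re}\langle(\rho E\delta)(z_a)\,\eta_n,\xi_n\rangle\big)_{n\ge1} \]
on real $\ell^{\infty}$. It is bounded and linear. It takes values in $c_0$, since
$\rho(T)=\M\subseteq\k$. It fixes each $a\in c_0$, since then $z_a\in\M$ and
$z_a\eta_n=a_n\xi_n$. This contradicts the theorem of Phillips.
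\end{proof}

\end{document}
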